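\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The Hitting Time for Collapsibility]{The Hitting Time for Collapsibility of Random Clique Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a random clique complex is collapsible, contractible, or acyclic. Insert the edges of the complete graph on $n$ vertices in random order. We prove that, with high probability, the clique complex has a sphere as a wedge summand at every step until it becomes a cone. The three properties therefore have the same hitting time, and in $X(n,p)$ they have a sharp threshold at $1-p=\log n/n$. One edge before the hitting time, the complex has $\exp(n^{1-o(1)})$ wedge summands that are suspensions of any prescribed finite complex.
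\end{abstract}

\maketitle

\section{Introduction}

The most precise results on phase transitions in random structures identify a global property with a local one. The model case is the random graph process, which becomes connected at the step when its last isolated vertex disappears \cite{BT,ER}. This paper proves such a result for the property that a random clique complex is topologically trivial.

Give each pair of vertices in $V=\{1,\dots,n\}$ an independent uniform label in $[0,1]$. Let $G_t$ be the graph of pairs with label at most $t$, and let $X_t$ be its clique complex. The law of $X_p$ is the random clique complex $X(n,p)$ introduced by Kahle \cite{clique}, and $(X_t)$ is the \emph{clique complex process}. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

Earlier work on collapses concerns reduction to a fixed dimension. Sharp results for the Linial--Meshulam model appear in \cite{AL,ALLM}. For clique complexes, Malen \cite{Malen} showed that $X(n,p)$ collapses to dimension $k$ with high probability when $p\le n^{-1/(k+1)-\epsilon}$. The case $k=1$ is due to Costa, Farber and Horak \cite{CFH}. See \cite{Newman} for the critical scale and \cite{BDDP} for strong collapses at $p=c/n$.

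We ask when the complex collapses all the way to a point. This property is not monotone, and neither are contractibility and acyclicity, so it is not clear in advance that they have thresholds. There is one evident sufficient condition. Let $\tau$ be the first time at which some vertex of $G_t$ is adjacent to all the others. For $t\ge\tau$ the complex $X_t$ is a cone, and hence collapsible. Our main theorem says that the process finds no other way to be trivial.

\begin{thm}\label{thm:main}
With high probability, for every $t<\tau$ the complex $X_t$ has a sphere as a wedge summand, up to homotopy. Consequently, with high probability the following are equivalent for all $t\in[0,1]$ simultaneously: $X_t$ is collapsible; $X_t$ is contractible; $X_t$ is acyclic over some field; $t\ge\tau$.
\end{thm}

\begin{cor}\label{cor:main}
Write $1-p=(\log n+x_n)/n$. The probability that $X(n,p)$ is collapsible tends to
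$$
1\ \text{ if }x_n\to-\infty,\qquad 1-e^{-e^{-x}}\ \text{ if }x_n\to x\in\mathbb R,\qquad 0\ \text{ if }x_n\to+\infty .
$$
The same limits hold for contractibility and for acyclicity over any field.
\end{cor}

One might expect the topology to simplify as $t$ approaches $\tau$. The opposite is true.

\begin{thm}\label{thm:univ}
Fix a nonempty finite simplicial complex $K$. Let $1-p\le\log^{-3}n$ and $d=n(1-p)$. With high probability, either $X_p$ is a cone or there is a complex $Y$ such that
\begin{equation}\label{eq:wedge}
X_p\simeq Y\vee\bigvee_{i=1}^{\mu}\Sigma^aK,\qquad a=(1+o(1))\frac{n\log d}{d},\qquad \mu\ge(\log d)^{a/7}.
\end{equation}
With high probability, the last complex in the process before time $\tau$ has such a decomposition with $d=\log n$.
\end{thm}

So for any fixed prime, a single edge destroys a torsion subgroup of rank $\exp(n^{1-o(1)})$ at that prime and leaves a cone.

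The closest earlier result is Kahle's theorem that $X(n,p)$ retracts onto $S^k$ with high probability when $k$ is fixed and $n^{-1/k}\ll p\ll n^{-1/(k+1)}$ \cite{clique}; see also \cite{sharp}. Strong collapsibility, a far more restrictive property, amounts to the graph being cop-win, and its threshold at $1-p=\log n/n$ follows from work of Pra{\l}at \cite{Pralat}. To our knowledge, contractibility had not been excluded when $1-p$ is a negative power of $n$, let alone at the threshold.

Our spheres are the octahedra used by Kahle. In the complementary graph they are induced matchings with a dominating side, as in Adamaszek's work on lattices \cite{Adam}. The difficulty is to find them when that graph is sparse. The matching must have nearly the maximum possible size, and one undominated vertex can destroy the homology class. We first find many large induced matchings, by the second moment and concentration method of Frieze \cite{Frieze} and of Cooley, Dragani\'c, Kang and Sudakov \cite{CDKS}. We then impose domination one vertex at a time, an idea from the work of Talagrand \cite{Tal} and Xu \cite{Xu} on the perceptron.

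Two new problems arise. Each vertex is both a constraint and a possible member of the solution, so the constraints are not independent of the solution set. Also, near the threshold we cannot exclude vertices that eliminate almost all remaining solutions. Lemma \ref{lem:prune} handles both problems by a sum over histories, in the spirit of the witness counting of Moser and Tardos \cite{MT}.

\section{Background and Definitions}

Logarithms are natural, and $n$ is assumed large. All estimates are uniform over the stated ranges of parameters.

The \emph{independence complex} $I(J)$ of a graph $J$ is the clique complex of its complement. It is a cone exactly when $J$ has an isolated vertex. If $J$ has no vertices, we regard $I(J)=\{\emptyset\}$ as $S^{-1}$. We write $\Sigma$ for suspension and $*$ for join.

A set $\sigma$ \emph{dominates} a vertex $x$ in $J$ if $x\in\sigma$ or $x$ has a neighbor in $\sigma$. A \emph{side} of a matching is a set consisting of one endpoint of each edge. We write $V(A)$ for the vertex set of a matching $A$.

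We treat a whole interval of times $[p,p']$ at once. Throughout, $H$ and $H'$ are the complements of $G_p$ and $G_{p'}$, and $r=1-p$, $r'=1-p'$. Thus $H'\subseteq H$, and each $X_t$ with $t\in[p,p']$ is $I(J)$ for some graph $J$ with $H'\subseteq J\subseteq H$.

\begin{define}
A matching is \emph{stable} if its edges lie in $H'$ and $H$ has no other edge among its vertices. Given a set $W\subseteq V$, a stable matching is \emph{clean} if none of its vertices lies in $W$ or has an $H$-neighbor in $W$.
\end{define}

A stable matching is induced in every graph between $H'$ and $H$. Besides Harris's inequality, we use three known results.
\begin{itemize}
\item (Erd\H{o}s--R\'enyi \cite{ER}.) The probability that $G(n,(\log n+x_n)/n)$ has an isolated vertex has the limits displayed in Corollary \ref{cor:main}. In particular, that corollary follows from Theorem \ref{thm:main}.
\item (Talagrand's inequality, \cite[Theorem 7.7.1]{AS}.) Let $\nu$ be an integer-valued function of independent coordinates that changes by at most $1$ when one coordinate changes. Suppose that $\nu\ge b$ can always be certified by $2b$ coordinates. Then
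$P(\nu\le b-u)\,P(\nu\ge b)\le e^{-u^2/(8b)}$ for $u\ge0$.
\item (Csorba \cite{Csorba}.) Replacing an edge of a graph by a path with four edges suspends its independence complex, up to homotopy.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}

Theorem \ref{thm:split} gives a deterministic condition for splitting off a wedge summand. Lemma \ref{lem:half} verifies it for $t\le1/2$, and Theorem \ref{thm:dom} for $t\ge1/2$. The set $W$ in these statements is empty until Section \ref{sec:bouquet}.

\begin{thm}\label{thm:split}
Let $J$ be a graph, $W$ a set of vertices, and $\mathcal S$ a nonempty family of $s$-sets, $s\ge2$. Suppose each $\sigma\in\mathcal S$ dominates every vertex outside $W$, and is a side of an induced matching $A_\sigma$ with no vertex in or adjacent to $W$. Then $I(J)$ has $\Sigma^sI(J[W])$ as a wedge summand. If $W\neq\emptyset$, it has a wedge of at least $2^{-s}|\mathcal S|$ copies of this space as a wedge summand.
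\end{thm}

\begin{proof}
Put $K'=I(J[W])$. The independent $s$-subsets of $V(A_\sigma)$ are the $2^s$ sides of $A_\sigma$. So we can greedily choose $\sigma_1,\dots,\sigma_\mu\in\mathcal S$, with $\mu\ge2^{-s}|\mathcal S|$, such that $\sigma_j\not\subseteq V(A_{\sigma_i})$ for $j>i$. Let $Y_i$ be obtained from $I(J)$ by deleting every face that contains one of $\sigma_{i+1},\dots,\sigma_\mu$.

The link of $\sigma_i$ in $I(J)$ is $K'$. Hence $Y_i$ is obtained by attaching the contractible complex $\sigma_i*K'$ to $Y_{i-1}$ along $\partial\sigma_i*K'$. The complex $I(A_{\sigma_i})$ is an octahedral $(s-1)$-sphere, and deleting its facet $\sigma_i$ leaves a ball $O_i$. We have
$$\partial\sigma_i*K'\subseteq O_i*K'\subseteq Y_{i-1},$$
and the middle complex is contractible. The attaching map is therefore null-homotopic, and
$$Y_i\simeq Y_{i-1}\vee\Sigma(\partial\sigma_i*K')\simeq Y_{i-1}\vee\Sigma^sK'.$$
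If $W\ne\emptyset$, every $O_i*K'$ contains $W$, so all the summands can be attached at one point.
\end{proof}

We need one second moment calculation. For a matching $A$ in the complete graph, let $E_A$ be the event that $A$ is stable.

\begin{lem}\label{lem:overlap}
Fix a set of $m\ge4s$ vertices. Let $\Delta$ be the average, over ordered pairs $A,\tilde A$ of $s$-edge matchings on this set, of
$$\one[V(A)\cap V(\tilde A)\ne\emptyset]\,\frac{P(E_A\cap E_{\tilde A})}{P(E_A)^2}.$$
Suppose that $\beta\le\alpha\le1$, with $\alpha\ge 8s/(m^2r'p^{2s-2})$ and $\beta\ge 8s/(mp^{(s-1)/2})$. Then
$$\Delta\le\exp(s\alpha p^{s/2}+s\beta)-1+(7\alpha)^{3s/4}.$$
\end{lem}

\begin{proof}
If $E_A$ and $E_{\tilde A}$ are compatible, the matchings share some number $\ell$ of edges and some number $j$ of further vertices, and these $j$ vertices lie in distinct edges of $A$. Thus $\ell+j\le s$, and the ratio of probabilities is
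$$(r')^{-\ell}p^{-2\ell(\ell+j-1)-j(j-1)/2}.$$
Generate $\tilde A$ from a random injection of $\{1,\dots,2s\}$. There are at most $\binom s\ell\binom sj2^j$ choices for the shared part of $A$, and at most $(2s)^{\ell+j}$ ways to position it in $\tilde A$. Each positioning occurs with probability at most $(2/m)^{2\ell+j}$. So the pair $(\ell,j)$ contributes at most
$$\binom s\ell\binom sj\bigl(\alpha p^{2(s-\ell-j)}\bigr)^\ell\beta^j.$$
The terms with $1\le\ell+j\le3s/4$ sum to at most $(1+\alpha p^{s/2})^s(1+\beta)^s-1$. The others sum to at most $4^s\alpha^{3s/4}$.
\end{proof}

\begin{lem}\label{lem:half}
With high probability, $X_t$ has a sphere as a wedge summand for every $t\le1/2$.
\end{lem}

\begin{proof}
Consider an interval $[p,p']\subseteq[0,1/2]$ and an integer $s$ with $2\le s\le2\log n$. Put $\lambda=np^{s-1}$ and $\lambda'=n(p')^s$, and suppose that $4\sqrt s\le\lambda\le\log n$ and $\lambda'\le\log^{4/5}n$. Let $\xi$ count the pairs $(A,\sigma)$ in which $A$ is a stable matching with $s$ edges and $\sigma$ is a side that dominates $V$ in $H'$. If $\xi>0$, Theorem \ref{thm:split} applies throughout $[p,p']$.

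Each pair is counted with probability $P(E_A)(1-(p')^s)^{n-2s}$. For two vertex-disjoint pairs, retain only the domination conditions on vertices outside both matchings. This bounds the joint probability by $1+O(s\lambda'/n)$ times the product of the two probabilities. For intersecting pairs, drop domination altogether, at the cost of a factor $e^{3\lambda'}$. Chebyshev's inequality and Lemma \ref{lem:overlap}, with $m=n$, $\alpha=16s/\lambda^2$ and $\beta=8s/\sqrt{n\lambda}$, give
\begin{equation}\label{eq:fail}
P(\xi=0)\le n^{-1/4}+e^{3\lambda'}\bigl(112s/\lambda^2\bigr)^{3s/4}.
\end{equation}

Let $\omega=\log\log n$, and define $p_s$ by $np_s^s=(s+\omega)^{3/4}$. With high probability $G_{p_1}$ has an isolated vertex, which gives a summand $S^0$ for all $t\le p_1$. The intervals $[p_{s-1},\min(p_s,1/2)]$ with $p_{s-1}<1/2$ cover $[p_1,1/2]$, and they have $s\le2\log n$.

If $s\ge\omega$, then $\lambda\ge s^{3/4}$ and $\lambda'\le(2s)^{3/4}$, so the last term of \eqref{eq:fail} is at most $2^{-s}$. If $s<\omega$, cover $[p_{s-1},p_s]$ by the two overlapping intervals
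$$[p_{s-1},\,n^{-1/s}]\qquad\text{and}\qquad[(\log n/n)^{1/(s-1)},\,p_s].$$
For these the last term is at most $e^3(112/\sqrt\omega)^{3s/4}$ and $(\log n)^{-s/2}$, respectively. The failure probabilities sum to $o(1)$.
\end{proof}

The next theorem is the main probabilistic result. It is proved in Section \ref{sec:dom}.

\begin{thm}\label{thm:dom}
Let $0.9\log n/n\le r'\le r\le1/2$, put $d=nr$ and $L=\log d$, and suppose $r'\ge(1-1/L)r$. Let $s$ be the largest integer with $dp^s\ge L^{3/4}$. Fix $W\subseteq V$ with $|W|\le\log^2n$ and $p^{|W|}\ge1/2$. With probability at least $1-\log^{-3}n$, the following holds for every graph $J$ with $H'\subseteq J\subseteq H$ that has no isolated vertex outside $W$.

At least $2^sL^{s/6}$ sets are sides of clean matchings with $s$ edges and dominate $V\setminus W$ in $J$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With high probability $\tau\le1-0.9\log n/n$. Cover $[1/2,\,1-0.9\log n/n]$ by $O(\log^2n)$ intervals $[p,p']$ with $r'\ge(1-1/\log n)r$. With high probability, Theorem \ref{thm:dom} holds with $W=\emptyset$ on all of them. For $t<\tau$ the complement of $G_t$ has no isolated vertex, so Theorem \ref{thm:split} gives a spherical summand whenever $1/2\le t<\tau$. Lemma \ref{lem:half} covers the remaining times.
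\end{proof}

\section{Proof of Theorem \ref{thm:dom}}\label{sec:dom}

In this section domination refers to $H'$ unless another graph is named. The definition of $s$ and the bound $p'/p\le1+2r/L$ give
\begin{equation}\label{eq:s}
\frac{L}{2r}\le s\le\frac Lr,\qquad L^{3/4}\le dp^s\le d(p')^s\le15L^{3/4}.
\end{equation}
Put
$$T=L^{1/5},\qquad M=L^{1/7},\qquad z_0=(50M)^s,\qquad\eta=\frac1{8ML},\qquad\kappa=2\log(1/\eta).$$
Since $L\to\infty$, we have
\begin{equation}\label{eq:small}
\kappa n(p')^s=o(s),\qquad (p')^{Ms}\le d^{-M/2}.
\end{equation}

We first show that clean matchings are plentiful, even after a few vertices are removed.

\begin{lem}\label{lem:supply}
With probability at least $1-n^{-1/20}$, the following holds for all $s'\le s$ and all $Q\subseteq V$ with $|Q|\le\max(s/L,T/4)$. At least $T^{s'}/4$ sets are sides of clean matchings that have $s'$ edges and avoid $Q$.
\end{lem}

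\begin{proof}
Let $g=\lfloor s/L\rfloor$ and $s^+=s+2g$. Let $\nu$ be the largest number of edges in a stable matching on a fixed set of $m=\lceil n/(4T)\rceil$ vertices. We claim that
\begin{equation}\label{eq:nu}
P(\nu<s+g)\le n^{-1/10}.
\end{equation}
By \eqref{eq:s} and $p^{s^+}\ge e^{-2}p^s$, Lemma \ref{lem:overlap} applies to $s^+$ with $\alpha=O(L^{-1/10})$ and $\beta=d^{-0.45}$. Also $p^{s^+/2}\le d^{-0.45}$. Hence
$$\Delta\le\exp(3sd^{-0.45})-1+e^{-s},\qquad P(\nu\ge s^+)\ge\frac1{1+\Delta}.$$
If $d\ge n^{4/5}$, then $\Delta\le n^{-1/10}$ and \eqref{eq:nu} follows. Otherwise $s\ge n^{1/5}$. Talagrand's inequality, applied to vertex exposure, then gives
$$P(\nu\le s+g)\le2\exp\Bigl(3sd^{-0.45}-\frac s{10L^2}\Bigr)\le n^{-1/10}.$$

Let $U$ contain each vertex independently with probability $1/T$. Except with probability $e^{-\sqrt n}$, at least $m$ vertices of $U$ lie outside $W\cup N_H(W)$. The pairs among these vertices have not been examined. So by \eqref{eq:nu} and Markov's inequality, with probability at least $1-n^{-1/20}$ the graphs $H,H'$ are such that $U$ contains a clean matching with $s+g$ edges with conditional probability at least $1/2$.

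Fix such graphs. If $|Q|\le s/L$, removing $Q$ destroys at most $g$ edges of the matching. If $|Q|\le T/4$, then $U$ meets $Q$ with probability at most $1/4$. In either case $U\setminus Q$ contains a clean matching with $s'$ edges with probability at least $1/4$. Any one side lies in $U$ with probability $T^{-s'}$, and the lemma follows.
\end{proof}

Next, a random neighborhood is very unlikely to miss almost all members of a large family.

\begin{lem}\label{lem:hit}
Let $\G$ be a family of at least $z_0$ subsets of $V$ of size $s$. Let $R$ contain each vertex independently with probability $r'$. The probability that $R$ meets fewer than $\eta|\G|$ members of $\G$ is at most $2d^{-M/2}$.
\end{lem}

\begin{proof}
Call this event $\mathcal B$, and assume it has positive probability. By Markov's inequality, at least $z_0/2$ members $\sigma$ satisfy $P(R\cap\sigma\ne\emptyset\mid\mathcal B)\le2\eta$. Call them good. If $|S|\le Ms$, the number of $s$-sets with fewer than $s/L$ elements outside $S$ is at most
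$$(eM)^s(enL/s)^{s/L}\le(e^3M)^s<z_0/2,$$
where we used $enL/s\le2ed\le e^{2L}$. We can therefore choose good members successively, each adding at least $s/L$ new elements, until their union $S$ has more than $Ms$ elements. At most $2ML$ members are chosen, so $P(R\cap S=\emptyset\mid\mathcal B)\ge1-4ML\eta=1/2$. Thus $P(\mathcal B)\le2(p')^{Ms}$.
\end{proof}

We now impose the domination conditions.

\begin{define}
Let $B,D\subseteq V\setminus W$ be disjoint, and let $\Y$ be a collection of subsets of $V$. The family $\F(B,D,\Y)$ consists of the sets $\sigma$ such that
\begin{itemize}
\item $\sigma$ is a side of a clean matching that has $s$ edges and avoids $B$;
\item $\sigma$ dominates $D$;
\item $\sigma$ meets every member of $\Y$.
\end{itemize}
Its cardinality is $f(B,D,\Y)$.
\end{define}

This family depends only on the pairs that avoid $B$. We write $B+x$ for $B\cup\{x\}$, and use the same notation for $D$ and $\Y$.

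For $x\notin B\cup D\cup W$, put $\G=\F(B+x,D,\Y)$. Let $u$ be the proportion of members of $\G$ that miss $N_{H'}(x)$, with $u=0$ if $\G$ is empty. A side dominates all vertices of its own matching. So a member of $\F(B,D,\Y)$ that fails to dominate $x$ already belongs to $\G$, and
\begin{equation}\label{eq:step}
f(B,D+x,\Y)=f(B,D,\Y)-u|\G|,\qquad|\G|\le f(B,D,\Y).
\end{equation}
This identity is useful because $\G$ is independent of the pairs containing $x$.

Call $x$ \emph{critical} for $(B,D,\Y)$ if $|\G|\ge z_0$ and $u>1-\eta$. Condition on all pairs not containing $x$. Then, for each ten-element set $Y\subseteq V\setminus\{x\}$,
\begin{equation}\label{eq:cond}
\begin{gathered}
\E u\le(p')^s,\qquad P(x\text{ is critical})\le2d^{-M/2},\\
P\bigl(x\text{ is critical and }Y\subseteq N_{H'}(x)\bigr)\le2r^{10}d^{-M/2}.
\end{gathered}
\end{equation}
The second bound is Lemma \ref{lem:hit}. The third follows by Harris's inequality, since criticality is decreasing in $N_{H'}(x)$.

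Suppose that $x$ is not critical and $f(B,D,\Y)\ge2z_0$. The proportion removed in \eqref{eq:step} is then at most $\min(u,1-\eta)$. Since $-\log(1-y)\le\kappa y$ on $[0,1-\eta]$, we obtain
\begin{equation}\label{eq:loss}
f(B,D+x,\Y)\ge e^{-\kappa u}f(B,D,\Y).
\end{equation}

The next lemma reduces the domination of a large set $D$ to conditions on its small subsets.

\begin{lem}\label{lem:prune}
Fix pairwise disjoint sets $B,D_0,D\subseteq V\setminus W$, a collection $\Y$, and a number $0<k\le s/\kappa$.
\begin{enumerate}
\item[(a)] Suppose $ne^kd^{-M/2}\le k/30$. With probability at least $1-e^{-k/2}$, the following holds for every $z\ge2e^sz_0$. If $f(B\cup B',D_0,\Y)\ge z$ for all $B'\subseteq D$ with $|B'|\le k$, then
$$f(B,D_0\cup D,\Y)\ge e^{-s}z.$$
\item[(b)] Suppose $nd^{10-M/2}\le k/30$. With probability at least $1-e^{-k/2}$, the following holds for every $z\ge2e^sz_0$ and every choice of ten-element sets $Y_x\subseteq N_{H'}(x)\setminus D$, $x\in D$. If
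$$f\bigl(B\cup B',D_0,\Y\cup\{Y_x:x\in B'\}\bigr)\ge z$$
for all $B'\subseteq D$ with $|B'|\le k$, then $f(B,D_0\cup D,\Y)\ge e^{-s}z$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with (b). Put $\theta=k/s$ and $z_1=e^{-s}z\ge 2z_0$, and define the nonincreasing function
$$\phi(y)=\begin{cases}1,&y\le z_1,\\ (z_1/y)^\theta,&z_1\le y\le z,\\ e^{-k},&y\ge z.\end{cases}$$
Write $\Phi=\phi\circ f$. For any triple $(B_1,D_1,\Y_1)$ and any $x\in D\setminus(B_1\cup D_1)$, we claim that
\begin{equation}\label{eq:rec}
\begin{split}
\Phi(B_1,D_1+x,\Y_1)\le{}&\Phi(B_1,D_1,\Y_1)+2\theta\kappa u\,\Phi(B_1+x,D_1,\Y_1)\\
&+\one[x\text{ is critical}]\,\Phi(B_1+x,D_1,\Y_1+Y_x).
\end{split}
\end{equation}
Here $u$ and criticality refer to this triple. If $x$ is critical, the last term suffices, because a set meeting $Y_x$ dominates $x$. If $f(B_1,D_1,\Y_1)\le z_1$, the first term suffices. Otherwise \eqref{eq:loss} bounds the left side by $e^{\theta\kappa u}\Phi(B_1,D_1,\Y_1)$. Since $\theta\kappa u\le1$, this is at most $(1+2\theta\kappa u)\Phi(B_1,D_1,\Y_1)$. Finally $\Phi(B_1,D_1,\Y_1)\le\Phi(B_1+x,D_1,\Y_1)$, which proves the claim.

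Enumerate $D=\{x_1,\dots,x_m\}$. A \emph{record} $c$ is a set $B_c\subseteq D$ with a label on each of its vertices. A label is either blank or a ten-element subset of $V\setminus D$. To $x_i\in B_c$ we attach the triple
$$\bigl(B\cup\{x_j\in B_c:j>i\},\ \ D_0\cup\{x_1,\dots,x_{i-1}\},\ \ \Y\cup\{\text{nonblank labels of those }x_j\}\bigr).$$
The weight of $x_i$ is computed from this triple. It is $2\theta\kappa u$ for a blank label. For a label $Y$, it is the indicator that $x_i$ is critical and $Y\subseteq N_{H'}(x_i)$. Let $w(c)$ be the product of the weights, and put
$$S=\sum_cw(c)e^{|B_c|}.$$
This random variable does not depend on $z$ or on the choice of the sets $Y_x$.

The weight of $x_i$ does not depend on any pair containing a vertex $x_j\in B_c$ with $j>i$. We can therefore bound $\E w(c)$ by applying \eqref{eq:cond} to one vertex at a time, in decreasing order of index. Summing over records gives
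$$\E S\le\Bigl(1+e\bigl(2\theta\kappa(p')^s+2d^{10-M/2}\bigr)\Bigr)^n\le e^{k/2},$$
by \eqref{eq:small} and the hypothesis. Hence $S<e^k$ with probability at least $1-e^{-k/2}$.

Now apply \eqref{eq:rec} to $\Phi(B,D_0\cup D,\Y)$ with $x=x_m$, then to each resulting term with $x=x_{m-1}$, and so on. We obtain
$$\Phi(B,D_0\cup D,\Y)\le\sum_cw(c)\,\Phi\bigl(B\cup B_c,D_0,\Y\cup\{\text{nonblank labels of }c\}\bigr),$$
summed over the records in which each $x$ has a blank label or the label $Y_x$. If $|B_c|\le k$, the value of $\Phi$ on the right is $e^{-k}$, by hypothesis. If $|B_c|>k$, it is at most $1$. In both cases it is at most $e^{|B_c|-k}$. So the sum is at most $e^{-k}S<1$, which means that $f(B,D_0\cup D,\Y)>z_1$.

For (a), recall that $e^{-k}\le\phi\le1$. The last term of \eqref{eq:rec} can thus be replaced by $e^k\one[x\text{ is critical}]\,\Phi(B_1+x,D_1,\Y_1)$. Repeat the argument with blank labels only, each of weight $2\theta\kappa u+e^k\one[x\text{ is critical}]$. The bound $\E S\le e^{k/2}$ follows from the hypothesis of (a).
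\end{proof}

The rest of the proof splits according to the size of $L$.

\medskip\noindent{\bf Case 1: $L\ge\log^{9/10}n$.}
Take $k=T/4$. Then $ML\ge4\log n$ and $\log^{1/6}n\le k\le\log n$, so Lemma \ref{lem:prune}(a) applies. Use it with $B=D_0=\emptyset$, $\Y=\emptyset$, $D=V\setminus W$ and $z=T^s/4$. Lemma \ref{lem:supply} supplies its hypothesis on the sets $B'$. We obtain at least $e^{-s}T^s/4\ge2^sL^{s/6}$ sides that dominate $V\setminus W$ in $H'$, and hence in every $J$. The failure probability is at most $n^{-1/20}+e^{-k/2}\le\log^{-3}n$.

\medskip\noindent{\bf Case 2: $L<\log^{9/10}n$.}
Now $d=n^{o(1)}$, and critical vertices cannot be ruled out. We will dominate them with edges that are added to the matching by hand. Those edges must not lose a vertex in a later use of Lemma \ref{lem:prune}. For this reason we work in three rounds, and in each round the new edges avoid the set being processed.

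Split $V\setminus W$ into fixed parts $V_1,V_2,V_3$ of nearly equal size. Call a vertex outside $W$ \emph{low} if, for some $i$, it has fewer than $20$ neighbors in $H'$ outside $W\cup V_i$. Let $Z_0$ be the union of $W$ and the set of low vertices.

\begin{lem}\label{lem:typical}
With probability at least $1-n^{-1/100}$, the following hold.
\begin{enumerate}
\item[(G1)] $H$ has maximum degree at most $d^2$.
\item[(G2)] Every set of $j\le n/d^{40}$ vertices spans at most $21j/20$ edges of $H$.
\item[(G3)] There are at most $\sqrt n$ low vertices. In $H$, each is at distance more than $10$ from $W$ and from every other low vertex.
\item[(G4)] Any $j\le50$ edges of $H$, none contained in $W$, have at least $j$ distinct endpoints outside $W$.
\end{enumerate}
\end{lem}

\begin{proof}
These are first moment estimates. Property (G1) fails with probability at most $n(e/d)^{d^2}$. The expected number of $j$-sets violating (G2) is at most
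$$(en/j)^j(2jd/n)^{21j/20}\le\bigl(6d^{21/20}(j/n)^{1/20}\bigr)^j.$$
The base is at most $n^{-1/41}$ for $j\le\sqrt n$, and at most $1/2$ for all $j\le n/d^{40}$.

Since $nr'\ge0.9\log n$, a given vertex is low with probability at most $n^{-0.6+o(1)}$. This bound remains valid if its pairs to a bounded set of vertices are ignored. So the expected number of low vertices is at most $n^{0.4+o(1)}$. The expected number of paths of length at most $10$ with both ends low is at most $d^{10}n^{-0.2+o(1)}$. For paths from a low vertex to $W$, it is at most $|W|d^{10}n^{-0.6+o(1)}$. This proves (G3).

The expected number of violations of (G4) is $O\bigl(\sum_{j\le50}(|W|+1)^{100}n^{j-1}r^j\bigr)=n^{-1+o(1)}$.
\end{proof}

Assume (G1)--(G4). Say that an $H$-neighbor $y$ of a vertex $x$ \emph{leads to} a set $Z$ if, in the graph $H-x$, it is within distance $4$ of $Z\setminus\{x\}$. Call $Z$ \emph{closed} if every vertex outside $Z$ has at most nine neighbors leading to $Z$.

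\begin{lem}\label{lem:closed}
The set $Z_0$ is closed. Every set $Z$ with $|Z|\le n/d^{50}$ is contained in a closed set of size at most $2|Z|$. Every such $Z$ can also be ordered so that each vertex has at most nine neighbors leading to the set of its predecessors.
\end{lem}

\begin{proof}
Suppose $x\notin Z_0$ has ten neighbors leading to $Z_0$. Take ten paths of length at most $5$ from $x$, with distinct first edges, each stopped on reaching $Z_0$. By (G3), they all end in $W$ or all end at one low vertex. In their union $x$ has degree $10$, and at most one vertex outside $W$ has degree less than $2$. The union therefore has more edges than it has vertices outside $W$, contrary to (G4).

Next let $Z$ be nonempty with $|Z|\le2n/d^{50}$. Let $j$ be the number of its vertices that have ten or more neighbors leading to $Z$. We claim that $j<|Z|/2$. If not, form a graph $\Gamma$ from $Z$ and, for each of these $j$ vertices, ten paths of length at most $5$ to other vertices of $Z$, with distinct first edges. Then $v(\Gamma)\le|Z|+40j\le42j$. Every vertex of $\Gamma$ outside $Z$ has degree at least $2$, so
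$$2e(\Gamma)-2v(\Gamma)\ge8j-2(|Z|-j)\ge6j.$$
Thus $e(\Gamma)\ge15v(\Gamma)/14$, contrary to (G2).

To close a set $Z$, add violating vertices one at a time. By the claim, this stops before the size doubles. To order $Z$, use the claim to choose a last vertex, and repeat on the rest.
\end{proof}

\begin{define}
A \emph{state} is a triple $(Z,A,B)$ with the following properties.
\begin{itemize}
\item $Z\supseteq Z_0$ is closed, and $B\subseteq Z\setminus Z_0$.
\item $A$ is a clean matching that avoids $B$. Each edge $yy'$ of $A$ has a distinguished \emph{head} $y$ and a \emph{center} $x\in Z$ such that $x,y,y'$ is a path in $H$. Different edges have different centers.
\item The set $A^+$ of heads dominates $Z\setminus Z_0$.
\end{itemize}
\end{define}

Put $k_i=n/d^{50+i}$ for $0\le i\le3$.

\begin{lem}\label{lem:extend}
Let $i\in\{1,2,3\}$, let $(Z,A,B)$ be a state with $|Z|\le k_i$, and put $D=V_i\setminus(Z\cup V(A))$. There are ten-element sets $Y_x\subseteq N_{H'}(x)\setminus V_i$, $x\in D$, with the following property. For every $B'\subseteq D$ with $|B'|\le k_{i-1}/4$, there is a state $(Z',A',B\cup B')$ with $|Z'|\le k_{i-1}$ whose set of heads contains $A^+$ and meets $Y_x$ for every $x\in B'$.
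\end{lem}

\begin{proof}
A vertex $x\notin Z$ is not low, and $Z$ is closed. So we can choose a set $Y_x$ of ten $H'$-neighbors of $x$ that lie outside $V_i$ and do not lead to $Z$. Do this for every $x\notin Z$.

Given $B'$, take a closed set $Z'\supseteq Z\cup B'$ of size at most $2(k_i+k_{i-1}/4)\le k_{i-1}$. Order $Z'\setminus Z$ as in Lemma \ref{lem:closed}, and enlarge $A$ by treating these vertices in turn. If $x$ is already a vertex of the matching, it is dominated by a head, and we skip it. Otherwise choose $y\in Y_x$ that does not lead to the predecessors of $x$. Since $y\notin Z$, it is not low, so it has an $H'$-neighbor $y'\ne x$ outside $V_i$. Add the edge $yy'$, with head $y$ and center $x$.

Neither $y$ nor $y'$ lies in $Z$ or has an $H$-neighbor in $Z$, since $y$ does not lead to $Z$. Suppose one of them equals, or is $H$-adjacent to, an endpoint of an earlier edge. That edge does not contain $x$, so $H-x$ contains a walk of length at most $4$ from $y$ to its center. This contradicts the choice of $y$. The matching therefore remains clean and avoids $B$.

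The vertices of $B'$ lie in $V_i\setminus V(A)$, and all new edges avoid $V_i$. So the matching avoids $B'$, and no vertex of $B'$ is skipped.
\end{proof}

We can now finish Case 2. For a state $\mathsf S=(Z,A,B)$ and $0\le i\le3$, put
$$\F_i(\mathsf S)=\F\Bigl(B,\ (V_1\cup\dots\cup V_i)\setminus(Z\cup V(A)),\ \bigl\{\{y\}:y\in A^+\bigr\}\Bigr).$$
Each member of this family contains $A^+$, and so dominates all of $(V_1\cup\dots\cup V_i)\setminus Z_0$.

For $i\ge1$, we will use Lemma \ref{lem:prune}(b) with $k=k_{i-1}/4$ and
$$D_0=(V_1\cup\dots\cup V_{i-1})\setminus(Z\cup V(A)),\quad D=V_i\setminus(Z\cup V(A)),\quad\Y=\{\{y\}:y\in A^+\}.$$
Its numerical hypotheses hold because $M\to\infty$ and $s\ge n/d$. When $|Z|\le k_i$, its input is determined by the three sets $B$, $A^+$ and $Z\cup V(A)$, each of size at most $3k_i$. There are at most $e^{500Lk_i}$ such triples of subsets of $V$, and the lemma fails for each with probability at most $e^{-dk_i/8}$. So, except with probability $e^{-\sqrt n}$, it holds for all of them and for all $i$. Assume this, and assume the conclusion of Lemma \ref{lem:supply}.

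We show by induction on $i$ that
\begin{equation}\label{eq:ind}
|\F_i(\mathsf S)|\ge T^{0.9s}e^{-is}\qquad\text{for every state $\mathsf S$ with }|Z|\le k_i.
\end{equation}

\noindent{\bf Base case.}
Let $Q=B\cup V(A)\cup N_H(V(A))$. By (G1), $|Q|\le3k_0d^2\le s/L$. The union of $A$ with any clean matching that avoids $Q$ is clean and avoids $B$. Since $|A|\le k_0=o(s)$, Lemma \ref{lem:supply} gives $|\F_0(\mathsf S)|\ge T^{s-|A|}/4\ge T^{0.9s}$.

\noindent{\bf Inductive step.}
Take the sets $Y_x$ from Lemma \ref{lem:extend}. For each $B'\subseteq D$ with $|B'|\le k$, that lemma gives a state $\mathsf S'$ with $|Z'|\le k_{i-1}$ and
$$\F_{i-1}(\mathsf S')\subseteq\F\bigl(B\cup B',D_0,\Y\cup\{Y_x:x\in B'\}\bigr).$$
By induction, the left side has at least $z=T^{0.9s}e^{-(i-1)s}$ members. We have $z\ge2e^sz_0$, because $T^{0.9}=L^{0.18}$ and $M=L^{1/7}$. Lemma \ref{lem:prune}(b) now gives \eqref{eq:ind}.

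\medskip
Finally, let $H'\subseteq J\subseteq H$, with no isolated vertex outside $W$. For each low vertex $x$, choose a $J$-neighbor $y$. By (G3), $y\notin Z_0$, so $y$ has an $H'$-neighbor $y'\ne x$. By (G3) again, the edges $yy'$ form a clean matching $A_0$. With heads $y$ and centers $x$, the triple $\mathsf S_0=(Z_0,A_0,\emptyset)$ is a state, and $|Z_0|\le k_3$.

Each member of $\F_3(\mathsf S_0)$ dominates $V\setminus Z_0$ in $H'$. It also contains $A_0^+$, which dominates the low vertices in $J$. By \eqref{eq:ind}, there are at least $L^{0.18s}e^{-3s}\ge2^sL^{s/6}$ members. The total failure probability is at most $2n^{-1/100}$. This proves Theorem \ref{thm:dom}.\qed

\section{Bouquets of Spheres}\label{sec:bouquet}

Kahle's Bouquet of Spheres conjecture \cite{sharp} concerns $p=n^{-\alpha}$, and one motivation for it is the frequency with which such bouquets occur in combinatorics \cite{Malen}. Our results do not address that conjecture. Theorem \ref{thm:univ} shows that at the other end of the process a bouquet of spheres occurs only in the trivial case of a cone. To prove it, we place a suitable graph on $W$. Small dense subgraphs are not available when $H$ is sparse, so we use a long subdivision.

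\begin{proof}[Proof of Theorem \ref{thm:univ}]
If $d<0.9\log n$, then $X_p$ is a cone with high probability. Otherwise take $r'=r=1-p$. For the assertion about the last complex before $\tau$, take $nr=\log n+\sqrt{\log n}$ and $nr'=\log n-\sqrt{\log n}$ instead, so that $p<\tau\le p'$ with high probability.

Let $\mathcal E$ be the event that, for every $J$ with $H'\subseteq J\subseteq H$, the complex $I(J)$ is a cone or has the decomposition \eqref{eq:wedge}. In both settings it suffices to prove that $P(\mathcal E)\to1$.

Let $F_0$ be the complement of the graph of the barycentric subdivision of $K$, so that $I(F_0)$ is homeomorphic to $K$. Form $F$ by replacing each edge of $F_0$ with a path of $3\lceil\log n\rceil+1$ edges. By Csorba's theorem,
$$I(F)\simeq\Sigma^{e(F_0)\lceil\log n\rceil}K.$$
The graph $F$ has $h=O(\log n)$ vertices and bounded degrees, and each of its cycles has length at least $\log n$.

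Call an injection $V(F)\to V$ a \emph{copy} if it sends edges into $H'$ and non-edges outside $H$. Let $\xi$ be the number of copies. If two injections can both be copies, their overlap is an isomorphism $\psi$ between induced subgraphs of $F$. Since $p^{-h^2}=1+o(1)$,
$$\frac{\E\xi^2}{(\E\xi)^2}\le(1+o(1))\sum_\psi(2/n)^{v(\psi)}(r')^{-e(\psi)}\le(1+o(1))\,e^{\Lambda},$$
where $\Lambda$ is the same sum restricted to nonempty connected $\psi$. There are at most $h^2C^j$ connected $\psi$ on $j$ vertices, for a constant $C=C(K)$. A tree contributes $(2/n)(2/(nr'))^{j-1}$. Any other connected $\psi$ has $j\ge\log n$ and at most $j+e(F_0)$ edges, so it contributes at most $n^{e(F_0)}(2/(nr'))^j$. As $nr'\to\infty$, it follows that $\Lambda=o(1)$. Hence $\E|\xi/\E\xi-1|\to0$.

Fix an injection $\iota$, with image $W$. The event $\mathcal E$ is invariant under relabeling, so
$$P(\mathcal E\mid\iota\text{ is a copy})=\frac{\E[\xi\one_{\mathcal E}]}{\E\xi}=P(\mathcal E)+o(1).$$
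The conclusion of Theorem \ref{thm:dom} does not depend on the pairs inside $W$, so it still holds with high probability under this conditioning. Every $J$ between $H'$ and $H$ then has $J[W]\cong F$. If $I(J)$ is not a cone, Theorem \ref{thm:split} splits off at least $L^{s/6}$ copies of $\Sigma^aK$, where $a=s+e(F_0)\lceil\log n\rceil$. Finally, $r=O(\log^{-3}n)$ gives $a\sim s\sim n\log d/d$, so $L^{s/6}\ge(\log d)^{a/7}$. Therefore $P(\mathcal E)\to1$.
\end{proof}

Taking $K$ to be a Moore space shows that any fixed finite abelian group occurs as a summand of the integral homology one edge before time $\tau$. Taking $K=\mathbb{CP}^2$ gives a nonzero Steenrod square of degree two, so this complex is not even a bouquet of spheres and Moore spaces. Taking $K=S^0$ shows that, for $(1+\epsilon)\log n\le d\le n/\log^3n$, the independence complex of $G(n,d/n)$ has total Betti number at least $\exp(n\log d\,\log\log d/(8d))$ with high probability. We do not claim that this lower bound is sharp.

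\end{document}
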